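\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}

\title{Counting inversions of pseudoisotopies in dimension 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M=(S^1\times S^2)\# M'$, where the $3$-manifold $M'$ is not simply connected. Igusa showed that $M$ has a pseudoisotopy of infinite order, and that the closed $4$-manifold $M\times S^1$ has a mapping class of infinite order which is pseudoisotopic to the identity. We give an elementary proof of both theorems. The examples come from pushing an arc around an explicit loop. They are detected by one intersection number, which counts pairs of points on a vertical line whose order is reversed.
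\end{abstract}

\maketitle

\section*{Introduction}

Many $4$-manifolds are now known to have diffeomorphisms which are pseudoisotopic but not isotopic to the identity; see Budney--Gabai \cite{BG}, Singh \cite{S}, Igusa \cite{I} and Lin--Xie--Zhang \cite{LXZ}. This note proves the two main theorems of \cite{I} using only transversality, isotopy extension and tubular neighborhoods, as found in \cite{H}.

Let $I=[0,1]$. We write $\cC(M)$ for the group of \emph{pseudoisotopies} of $M$, the diffeomorphisms of $M\times I$ fixing $M\times0\cup\partial M\times I$ pointwise.

\begin{mainthm}[Theorem \ref{thm:A}]\label{main:A}
If $M'$ is a connected $3$-manifold with $\pi_1M'\neq1$ and $M=(S^1\times S^2)\#M'$, then $\pi_0\cC(M)$ has an element of infinite order.
\end{mainthm}

Here is the argument. Let $C\subset M$ be the circle of the summand $S^1\times S^2$. Given $g\in\cC(M)$, we count with signs the triples $(z,s,t)$ with $z\in C$ and $s<t$ for which $g(z,s)$ lies directly above $g(z,t)$ and the arc between them projects to an essential loop in $M$. These ``inversions'' form a compact set, so their number is an isotopy invariant.

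Now $M$ is obtained from $M'$ by attaching a tube at two points $p,q$. We construct $g$ by dragging the arc $p\times I$ twice around a loop of arcs in $M'\times I$ which has exactly one inversion, while $q\times I$ stays fixed. Applied to the vertical arcs over a path from $p$ to $q$, this isotopy sweeps out a rectangle of arcs (Figure \ref{fig}). Two of its sides have no inversions, so the other two have the same count up to sign. This computes the invariant of $g$ without any need to describe $g$ itself.

The same count makes sense on $M\times S^1$. Doubling $g$ doubles the count, which gives the second theorem.

\begin{mainthm}[Theorem \ref{thm:B}]\label{main:B}
For closed $M$ as in Theorem \ref{main:A}, the $4$-manifold $M\times S^1$ has a diffeomorphism which is pseudoisotopic to the identity and has no nonzero power isotopic to the identity.
\end{mainthm}

Orientability is not assumed in either theorem. Closed manifolds are the setting of Theorem \ref{main:B} in \cite{I}; our proof needs only an essential orientation-preserving loop in $M'$. We also recover Igusa's refinement that the pseudoisotopy is stably nontrivial (Proposition \ref{prop:stable}).

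Igusa's proof uses the second obstruction of Hatcher and Wagoner \cite{HW}. It needs the exact sequence describing the indeterminacy of this obstruction in terms of $K_3$ and the first Postnikov invariant, and the behavior of the obstruction under suspension and involution. A further argument \cite[Lemma 5.1]{I} passes from $M\times I$ to $M\times S^1$.

The work closest to ours is \cite{LXZ}, which proves infinite rank statements, smoothly and topologically, for all compact oriented $3$-manifolds with infinite fundamental group. In the reducible case it detects barbell diffeomorphisms by their action on loops of vertical arcs, and our proof has this strategy in common with it. There the fundamental group of the space of arcs is computed from the Dax isomorphism theorem and a calculation of the Dax homomorphism on $\pi_3$, and Igusa's lemma is used to reach $M\times S^1$. The direct count replaces all of these steps. See also \cite{FGHK} for the case of $S^1\times S^2$.

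Our two ingredients have earlier sources, although we use no theorem from them. The idea of measuring a pseudoisotopy by the crossings of its vertical arcs, and by the loops they cut out, comes from Goodwillie \cite{Go}. Our count is a numerical form of that idea and a relative of the Dax invariant \cite{D}. The loop of arcs is a form of the spinning construction of Budney and Gabai \cite{BG}, \cite{Ga}. Turning such loops into diffeomorphisms by isotopy extension is the method of \cite{BG}; see also \cite{KT}.

Section \ref{sec:count} defines the inversion number. Section \ref{sec:construct} constructs $g$ and proves Theorem \ref{main:A}. Section \ref{sec:double} treats the double and the suspension of $g$, and Section \ref{sec:circle} proves Theorem \ref{main:B}.

\section{The inversion number}\label{sec:count}

Let $N$ be a smooth manifold without boundary, of dimension $n\ge3$. Only $n=3$ is needed for Theorems \ref{main:A} and \ref{main:B}. A loop is \emph{essential} if it is not null-homotopic.

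\begin{defn}
A \emph{strand} over $N$ is a continuous injection $a=(x,h):L\to N\times L$ of one of two kinds:
\begin{itemize}
\item an \emph{arc}: $L=I$, $h(0)=0$ and $h(1)=1$;
\item a \emph{periodic strand}: $L=\RR$, $x(t+2)=x(t)$ and $h(t+2)=h(t)+2$.
\end{itemize}
An \emph{inversion} of $a$ is a pair $(s,t)$ such that
\[
 s<t,\qquad x(s)=x(t),\qquad h(s)>h(t),\qquad x|_{[s,t]}\text{ is essential}.
\]
For periodic strands we always identify $(s,t)$ with $(s+2,t+2)$.
\end{defn}

A strand with increasing $h$ has no inversions. In particular a \emph{vertical} strand $t\mapsto(z,t)$ has none.

Let $a_u=(x_u,h_u)$ be a continuous family of strands of one kind, parametrized by a compact manifold $K$, possibly with boundary and corners. Let $X$ be the manifold of triples $(u,s,t)$ with $u\in K$ and $s<t$ in the interior of $L$. Define
\[
 \Phi:X\to N\times N,\qquad \Phi(u,s,t)=(x_u(s),x_u(t)).
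\]
Let $\Delta\subset N\times N$ be the diagonal, and let $Z$ be the set of $(u,s,t)$ such that $(s,t)$ is an inversion of $a_u$.

\begin{lem}\label{lem:compact}
The set $Z$ is a compact subset of $X$, and it is open in $\Phi^{-1}(\Delta)$.
\end{lem}

\begin{proof}
Let $Y$ be the set of all $(u,s,t)$ with $s\le t$, $x_u(s)=x_u(t)$ and $h_u(s)\ge h_u(t)$. For arcs, $Y$ is clearly compact. For periodic strands there is a uniform bound $|h_u(t)-t|\le b$, so $t-s\le2b$ on $Y$, and again $Y$ is compact.

Nearby loops in a manifold are freely homotopic, so being essential is both an open and a closed condition. Hence the part of $Y$ where $x_u|_{[s,t]}$ is essential is compact. On this part $s\ne t$, and therefore $h_u(s)\neq h_u(t)$ because $a_u$ is injective. So this part is $Z$. For arcs, $h_u(s)>h_u(t)$ excludes $s=0$ and $t=1$, so $Z\subset X$. Finally, the conditions defining $Z$ inside $\Phi^{-1}(\Delta)$ are open.
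\end{proof}

An \emph{orientation} of the family consists of an orientation of $K$ and one of the bundle $x^*TN$ over $K\times L$. The latter is determined by its restriction to $K\times0$.

Suppose the family is oriented, $\dim K=n-2$, and there are no inversions over $\partial K$. Then $X$ is an oriented $n$-manifold. The \emph{inversion number} $c(a)\in\ZZ$ is the local intersection number of $\Phi$ with $\Delta$ along $Z$.

Explicitly, choose an open neighborhood $U$ of $Z$ with compact closure in the interior of $X$ and with $\overline U\cap\Phi^{-1}(\Delta)=Z$. Make $\Phi$ smooth and transverse to $\Delta$ by a small homotopy which keeps the image of $\overline U\setminus U$ off $\Delta$. Then count with signs the points of $U$ sent to $\Delta$. The normal bundle of $\Delta$ is identified with $TN$ by $(v,w)\mapsto v-w$, and is oriented using $x^*TN$ at $(u,s)$. Thus the sign of a transverse inversion is that of the Jacobian determinant of
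\[
 (u,s,t)\mapsto x_u(s)-x_u(t)
\]
in a chart of $N$ which is positive for the orientation at $(u,s)$. As usual, the count is independent of the choices. It is additive when $K$ is cut along parameters with no inversions.

\begin{lem}\label{lem:bound}
If $a$ is an oriented family over a compact $(n-1)$-manifold $W$, then $c(a|_{\partial W})=0$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:compact}, the inversions over $W$ have a relatively compact open neighborhood $U$ whose closure contains no other point of $\Phi^{-1}(\Delta)$. Perturb $\Phi$ as above, making it transverse to $\Delta$ also over $\partial W$. The preimage of $\Delta$ in $U$ is then a compact oriented $1$-manifold. The signed count of its boundary points is zero, and it equals $\pm c(a|_{\partial W})$.
\end{proof}

Now let $C\subset N$ be a compact oriented $(n-2)$-dimensional submanifold with $TN|_C$ oriented. Let $g$ be a homeomorphism of $N\times I$ preserving each end, or a homeomorphism of $N\times\RR$ commuting with translation by $2$. Assume that $g$ is the identity over $\partial C$. We define $c(g,C)$ to be the inversion number of the family
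\[
 a_z(t)=g(z,t),\qquad z\in C.
\]
Lemma \ref{lem:bound}, with $W=C\times I$, gives the following.

\begin{prop}\label{prop:invariant}
The integer $c(g,C)$ is unchanged by an isotopy of $g$ through such homeomorphisms. It vanishes if $g$ is the identity or a vertical translation.\qed
\end{prop}

\section{Constructing the pseudoisotopy}\label{sec:construct}

We may replace $M'$ by its interior, since the diffeomorphisms we construct are compactly supported there and any isotopy restricts to the interior. Fix a coordinate ball in $M'$, two points $p,q$ in it, and the straight segment $\gamma$ from $p$ to $q$. Put $V=M'\setminus\{q\}$, and fix an element $\sigma\ne1$ of $\pi_1V=\pi_1M'$.

\subsection{A loop of arcs with one inversion}

Let $B$ be the interior of a smooth closed ball in $V\setminus\{p\}$. Identify $B$ with the open ball of radius $\delta=\frac1{10}$ in $\RR^3$. Choose a smooth loop $x:I\to V$, equal to $p$ near $\partial I$, with the following properties.
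\begin{enumerate}
\item The loop lies in $B$ only when $|t-\frac13|<\delta$ or $|t-\frac23|<\delta$. On these intervals it is given by $x(t)=(t-\frac13,0,0)$ and $x(t)=(0,t-\frac23,0)$ respectively.
\item The loop $x|_{[1/3,2/3]}$ is freely homotopic to $\sigma$.
\item The whole loop $x$ is null-homotopic.
\end{enumerate}
This is possible because $V\setminus B$ is connected and carries $\pi_1V$. Of the three pieces of $x$ outside $B$, choose the first arbitrarily, the second to achieve (2), and the third to achieve (3).

Let $\beta:I\to[0,1]$ be smooth, equal to $1$ near $\frac13$, and supported in $|t-\frac13|<\frac\delta2$. For $\theta\in\RR/2\pi\ZZ$ define $a_\theta=(x_\theta,h_\theta)$ by
\begin{equation}\label{eq:loop}
 x_\theta(t)=x(t)+\bigl(0,0,\tfrac\delta2\beta(t)\sin\theta\bigr),\qquad
 h_\theta(t)=t+\tfrac14\beta(t)(1-\cos\theta).
\end{equation}
The modification of $x$ takes place inside $B$, and $0<h_\theta(t)<1$ for $0<t<1$. Each $a_\theta$ is an immersion: the first coordinate of $x_\theta$ has derivative $1$ on the support of $\beta$, and $h_\theta'=1$ elsewhere.

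Suppose $s<t$, $x_\theta(s)=x_\theta(t)$ and $h_\theta(s)\ge h_\theta(t)$. Then $h_\theta(s)\ge t>s$, so $\beta(s)>0$ and $\theta\ne0$. Comparing coordinates in $B$ gives $s=\frac13$, $t=\frac23$ and $\theta=\pi$. The two heights are then $\frac56$ and $\frac23$. So every $a_\theta$ is an embedding, and by (2) the family has exactly one inversion. Near it,
\begin{equation}\label{eq:first}
 x_\theta(s)-x_\theta(t)=\bigl(s-\tfrac13,\ \tfrac23-t,\ \tfrac\delta2\sin\theta\bigr).
\end{equation}
The Jacobian determinant with respect to $(\theta,s,t)$ is $\frac\delta2$ at $\theta=\pi$, so the inversion is transverse.

The arc $a_0$ is the graph $t\mapsto(x(t),t)$. By (3) it is joined to the vertical arc $p\times I$ by a path of graphs, and graphs are embedded and have no inversions. Conjugating \eqref{eq:loop} by this path gives a smooth loop $\ell$ of embedded arcs in $V\times I$. It is based at $p\times I$, is stationary near the ends of the arcs, and has
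\[
 c(\ell)=\pm1.
\]

\subsection{Pushing the arc around the loop}

\begin{lem}\label{lem:push}
There is a smooth isotopy $G_v$, $v\in I$, of $M'\times I$, with compact support in $V\times(0,1)$, such that $G_0$ is the identity, the arcs $G_v(p,\cdot)$ run twice around $\ell$ and then rest, and $G_1$ is the identity near $p\times I$.
\end{lem}

\begin{proof}
By isotopy extension, $\ell$ is induced by an isotopy $F_v$ with compact support in $V\times(0,1)$ and with $F_0$ the identity. The diffeomorphism $F=F_1$ fixes $p\times I$ pointwise. Following $F_v$ by $F_v\circ F$ takes the arc twice around $\ell$ and ends at $F^2$.

The derivative of $F$ acts on the normal bundle of $p\times I$ by a loop in $GL_3(\RR)$ based at the identity. Since $\pi_1GL_3(\RR)=\ZZ/2$, the corresponding loop for $F^2$ is null-homotopic. So a product tubular neighborhood of $p\times I$ and its composite with $F^2$ agree near the ends, and their normal framings are homotopic relative to the ends. By uniqueness of tubular neighborhoods, a further isotopy, fixing $p\times I$ and compactly supported in $V\times(0,1)$, makes $F^2$ the identity near $p\times I$.
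\end{proof}

Put $g=G_1$. It is the identity over a neighborhood of $\{p,q\}$. Remove from $M'$ two small round open balls about $p$ and $q$ whose closures lie in this neighborhood, and call the result $M_0$. Attach a tube $S^2\times I$ to the two boundary spheres so that the surgered coordinate ball is orientable. This gives
\[
 M=M_0\cup(S^2\times I)=(S^1\times S^2)\#M'.
\]
The restriction of $g$ to $M_0\times I$ extends by the identity to a pseudoisotopy of $M$, which we also call $g$.

Close up $\gamma\cap M_0$ by an arc through the tube to get a circle $C\subset M$. It lies in the orientable summand, so $TM|_C$ is orientable. We orient $C$ and $\gamma$, and also $TM|_C$ and $TM'|_\gamma$, so that the orientations agree along $\gamma\cap M_0$.

\begin{figure}[htbp]
\begin{center}
\begin{tikzpicture}
\draw (0,0) rectangle (5,2.2);
\draw[very thick] (0,0)--(0,2.2)--(5,2.2);
\node at (2.5,1.1) {$t\mapsto G_v(z,t)$};
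\node[below] at (2.5,0) {$v=0$: vertical arcs};
\node[above] at (2.5,2.2) {$v=m$: the arcs $g^m(z,\cdot)$};
\node[left] at (0,1.1) {$z=p$: $2m$ copies of $\ell$};
\node[right] at (5,1.1) {$z=q$: vertical arcs};
\end{tikzpicture}
\caption{A family of arcs over $M'$ parametrized by $\gamma\times[0,m]$. On the boundary, only the two heavy sides have inversions.}
\label{fig}
\end{center}
\end{figure}

\begin{lem}\label{lem:rectangle}
For $m\ge1$ we have $c(g^m,C)=\pm2m\,c(\ell)$.
\end{lem}

\begin{proof}
We first work over $M'$. Extend the isotopy to $v\in[0,m]$ by $G_{j+v}=G_v\circ g^j$ for $v\in I$ and $j=0,\dots,m-1$. Consider the family of arcs
\[
 t\mapsto G_v(z,t),\qquad (z,v)\in\gamma\times[0,m].
\]
The orientation of $TM'|_\gamma$ extends to this family. The sides $v=0$ and $z=q$ consist of vertical arcs. The side $z=p$ runs $2m$ times around $\ell$, each time with the same orientation of $T_pM'$ at the bottom endpoint. The side $v=m$ is the family defining $c(g^m,\gamma)$. By Lemma \ref{lem:bound},
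\[
 c(g^m,\gamma)=\pm2m\,c(\ell).
\]

It remains to compare $c(g^m,\gamma)$, computed in $M'$, with $c(g^m,C)$, computed in $M$. For $z\in\gamma\cap M_0$ the two families coincide and lie over $M_0$. For all other $z$, and near the endpoints of $\gamma\cap M_0$, they are vertical. By van Kampen's theorem, $\pi_1M'=\pi_1M_0$ and $\pi_1M=\pi_1M_0*\ZZ$. So a loop in $M_0$ is essential in $M'$ if and only if it is essential in $M$. The two families therefore have the same inversions, with the same map $\Phi$ and the same orientations near them. Hence $c(g^m,C)=c(g^m,\gamma)$.
\end{proof}

\begin{thm}[Theorem \ref{main:A}]\label{thm:A}
The pseudoisotopy $g$ has infinite order in $\pi_0\cC(M)$.
\end{thm}

\begin{proof}
For $m\ge1$ we have $c(g^m,C)=\pm2m\ne0$. Apply Proposition \ref{prop:invariant}.
\end{proof}

\section{Doubling and suspension}\label{sec:double}

\subsection{The double}

Let $a=(x,h)$ be an arc with $0<h(t)<1$ for $0<t<1$, as is the case for all arcs in Section \ref{sec:construct}. Its \emph{double} $\widehat a=(\widehat x,\widehat h)$ is the periodic strand with
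\[
 \widehat a(t)=(x(t),h(t)),\qquad \widehat a(2-t)=(x(t),2-h(t))\qquad\text{for }t\in I.
\]
Doubling all the arcs $g(z,\cdot)$ gives a map $\widehat g$ of $M\times\RR$ to itself, made of copies of $g$ alternating with their mirror images. It is a diffeomorphism because $g$ is the identity near $M\times\partial I$. The double of $g^m$ is $\widehat g^{\,m}$.

\begin{lem}\label{lem:double}
If $\sigma$ preserves orientation, then $c(\widehat g^{\,m},C)=\pm4m$ for $m\ge1$.
\end{lem}

\begin{proof}
Double every arc in the proof of Lemma \ref{lem:rectangle}. Vertical arcs stay vertical and arcs over $M_0$ stay over $M_0$, so that proof gives $c(\widehat g^{\,m},C)=\pm2m\,c(\widehat\ell\,)$.

The height function of a double maps each interval $[j,j+1]$, $j\in\ZZ$, into itself. So the two entries of an inversion lie in the same such interval. It follows that $\widehat\ell$ has exactly two inversions: $(\theta,s,t)=(\pi,\frac13,\frac23)$ and its mirror image $(\pi,\frac43,\frac53)$. Near the second,
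\[
 \widehat x_\theta(s)-\widehat x_\theta(t)=x_\theta(2-s)-x_\theta(2-t)
 =\bigl(t-\tfrac53,\ \tfrac43-s,\ -\tfrac\delta2\sin\theta\bigr).
\]
The Jacobian determinant at $\theta=\pi$ is $\frac\delta2$, as it was for \eqref{eq:first}. The orientations of $B$ used at the two inversions differ by transport along $\widehat x_\pi|_{[1/3,4/3]}$. This loop is $\sigma$ followed by a path and its reverse, so they agree. Thus the two signs are equal and $c(\widehat\ell\,)=\pm2$.
\end{proof}

\subsection{The suspension}

We use the classical suspension, which rotates a pseudoisotopy about its top. Extend $g$ by the identity to $M\times(-\infty,1]$, and write
\[
 g(z,1-r)=\bigl(f(z,r),\ 1-\lambda(z,r)\,r\bigr),\qquad r\ge0.
\]
Here $\lambda$ is smooth and positive, and $(f,\lambda)=(z,1)$ for $r$ outside a compact subset of $(0,1)$. The $k$-fold suspension of $g$ is given on $M\times\RR^k\times I$ by
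\begin{equation}\label{eq:suspension}
 \Sigma^kg(z,y,t)=\bigl(f,\ \lambda y,\ 1-\lambda\cdot(1-t)\bigr),
\end{equation}
where $f$ and $\lambda$ are evaluated at $z$ and $r=\sqrt{|y|^2+(1-t)^2}$. This map applies $g$ along each ray from the point $(y,t)=(0,1)$. It is a diffeomorphism supported in the region $r<1$, so it is a pseudoisotopy of $M\times[-1,1]^k$.

Put $S^1=\RR/2\ZZ$, and let $\overline g$ be the diffeomorphism of $M\times S^1$ induced by $\widehat g$.

\begin{prop}\label{prop:pseudo}
The diffeomorphism $\overline g$ is pseudoisotopic to the identity.
\end{prop}

\begin{proof}
On the top $t=1$, the map $\Sigma^1g$ sends $(z,\pm r)$ to $(f,\pm\lambda r)$. In the coordinate $y+1\in[0,2]$ this is $\widehat g$. Since $\Sigma^1g$ is the identity near the sides $y=\pm1$, we can glue these sides together. The result is a pseudoisotopy of $M\times S^1$ with top $\overline g$.
\end{proof}

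The next statement is not needed for Theorem \ref{main:B}. Let $\cP(M)$ be the colimit of the spaces $\cC(M\times[-1,1]^k)$ under suspension.

\begin{prop}\label{prop:stable}
The class of $g$ has infinite order in $\pi_0\cP(M)$.
\end{prop}

\begin{proof}
Extend pseudoisotopies of $M\times[-1,1]^k$ by the identity over $M\times\RR^k$, and let $D\subset\RR^k$ be a closed ball containing $[-1,1]^k$. By Proposition \ref{prop:invariant} it suffices to show that
\[
 c(\Sigma^k(g^m),C\times D)=\pm c(g^m,C).
\]
Use \eqref{eq:suspension} for $g^m$. Let $(s,t)$ be an inversion of the arc starting at $(z,y)$, and let $\lambda_s,\lambda_t$ be the two values of $\lambda$. The height condition gives
\[
 \lambda_s\cdot(1-s)<\lambda_t\cdot(1-t)<\lambda_t\cdot(1-s),
\]
so $\lambda_s<\lambda_t$. Then $\lambda_sy=\lambda_ty$ forces $y=0$, where the arcs are those of $g^m$. So the two families have the same inversions.

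Near these inversions, the condition $\Phi\in\Delta$ consists of an equation in $M$ and the equation $(\lambda_s-\lambda_t)y=0$. Scale $y$ to $0$ in the first equation, and move the negative coefficient $\lambda_s-\lambda_t$ linearly to $-1$ in the second. This homotopy does not change the set of solutions. It ends at the product of the equation for $g^m$ with the equation $-y=0$. So the two local intersection numbers agree up to sign.
\end{proof}

\section{The closed 4-manifold}\label{sec:circle}

If $M'$ is closed, then $\sigma\neq1$ can be chosen to preserve orientation. This is clear when $M'$ is orientable. Otherwise $\chi(M')=0$ and $b_3(M')=0$ give $b_1(M')=1+b_2(M')>0$. Then $\pi_1M'$ is infinite, so its orientation-preserving subgroup, which has index $2$, is nontrivial.

\begin{thm}[Theorem \ref{main:B}]\label{thm:B}
Let $\sigma\ne1$ preserve orientation. Then the diffeomorphism $\overline g$ of $M\times S^1$ is pseudoisotopic to the identity, and no nonzero power of $\overline g$ is isotopic to the identity, even through homeomorphisms.
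\end{thm}

\begin{proof}
The first claim is Proposition \ref{prop:pseudo}. Suppose that $\overline g^{\,m}$ is isotopic to the identity for some $m\ge1$. Lift the isotopy to $M\times\RR$, starting at $\widehat g^{\,m}$. By uniqueness of lifts, every stage commutes with translation by $2$, and the last stage is a vertical translation. Proposition \ref{prop:invariant} then gives $c(\widehat g^{\,m},C)=0$. This contradicts Lemma \ref{lem:double}.
\end{proof}

\end{document}
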